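\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\InjRad}{InjRad}
\newcommand{\norm}[1]{\lVert#1\rVert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of quantum mixing on large surfaces]{A short proof of quantum mixing for Schr\"odinger eigenfunctions on large hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

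\begin{abstract}
Let $X_n$ be uniformly discrete compact hyperbolic surfaces converging to $\bH$ in the sense of Benjamini and Schramm, and let $V_n$ be real potentials with $\norm{V_n}_2^2=o(\Vol(X_n))$. Hippi, Lequen, Mikkelsen, Sahlsten and Uebersch\"ar showed that if the $V_n$ are uniformly bounded, then the eigenfunctions of $-\Delta_{X_n}+V_n$ are quantum mixing in sufficiently large spectral windows, for polynomially mixing observables. We give a short proof, which uses no propagators. The observable is compressed between two narrow spectral windows, the potential is removed by Parseval's identity, and what remains is computed with the Selberg transform. The same proof covers unbounded potentials, windows of any positive length, and observables whose correlations decay only on average.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

On a compact manifold with ergodic geodesic flow, most high-energy eigenfunctions of the Laplacian equidistribute \cite{Shn,Zel87,CdV}. If the flow is weakly mixing, then the off-diagonal matrix elements of an observable at any prescribed spectral separation are also small on average. Zelditch \cite{Zel96} called this quantum mixing.

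Both properties have large-volume versions, in which the energy stays bounded and the space grows. Quantum ergodicity in this regime is due to Anantharaman and Le Masson \cite{ALM} for regular graphs and to Le Masson and Sahlsten \cite{LMS} for hyperbolic surfaces; see \cite{AS} for more general observables. Quantum mixing is due to Hippi \cite{Hippi} for hyperbolic surfaces and to Bordenave, Letrouit and Sabri \cite{BLS} for Schreier graphs. Hippi, Lequen, Mikkelsen, Sahlsten and Uebersch\"ar \cite{HLMSU} then extended the results on surfaces to Schr\"odinger operators whose potential is small in mean square. The aim of this paper is to give a simpler proof of their theorem.

\subsection{The main result}

Throughout, $X_n$ are compact connected hyperbolic surfaces, $H_{V_n}=-\Delta_{X_n}+V_n$, and $a_n$ are measurable functions on $X_n$ with $\sup_n\norm{a_n}_\infty<\infty$. The assumptions on the surfaces and potentials are the following.
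\begin{itemize}
\item[\textbf{(BSC)}] For each $R>0$, $\Vol\{x\in X_n:\InjRad_{X_n}(x)\le R\}=o(\Vol(X_n))$.
\item[\textbf{(UND)}] There is $r_0>0$ such that $\InjRad_{X_n}(x)\ge r_0$ for all $n$ and $x\in X_n$.
\item[\textbf{(POT$_2$)}] $V_n\in L^2(X_n)$ is real, and $\norm{V_n}_2^2=o(\Vol(X_n))$.
\end{itemize}
For a bounded function $a$ on a surface $X$, viewed also as a function on $T^1X$, put
\[
a^\circ=a-\frac1{\Vol(X)}\int_X a\,dx,\qquad
c_a(t)=\int_{T^1X}a(\varphi_tv)\,\overline{a(v)}\,d\nu(v),
\]
where $\varphi_t$ is the geodesic flow and $\nu$ is the Liouville probability measure. The mixing assumption of \cite{HLMSU} reads as follows.
\begin{itemize}
\item[\textbf{(MIX)}] There are $C>0$ and $\kappa>1$ such that, for all $n$ and $t\ge0$,
\[
|c_{a_n^\circ}(t)|\le C(1+t)^{-\kappa}\,\frac{\norm{a_n}_2^2}{\Vol(X_n)}.
\]
\end{itemize}
We have written both sides with respect to probability measures. Multiplying by the volume gives the form in which the assumption is used in \cite[Section 5]{HLMSU}.

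\begin{theorem}\label{thm:main}
Assume {\normalfont\textbf{(BSC)}}, {\normalfont\textbf{(UND)}} and {\normalfont\textbf{(POT$_2$)}}. Let $\psi_j=\psi_j^{(n)}$ be any orthonormal eigenbasis of $H_{V_n}$, with eigenvalues $\lambda_j=\lambda_j^{(n)}$, and write $\rho_j=\sqrt{\lambda_j-1/4}$. Let $I\subset I'\subset(\frac14,\infty)$ be compact intervals of positive length, let $I\subset I_n\subset I'$, and let $\cN(H_{V_n},I_n)$ be the number of $j$ with $\lambda_j\in I_n$. Set
\begin{equation}\label{eq:M}
M_n(\tau,\delta)=\frac1{\cN(H_{V_n},I_n)}\sum_{\substack{j,k:\ \lambda_j,\lambda_k\in I_n\\ |\rho_j-\rho_k-\tau|<\delta}}|\langle a_n^\circ\psi_j,\psi_k\rangle|^2 .
\end{equation}
There is a constant $C_{I,I'}$, depending only on $I$ and $I'$, such that for all $0<\delta\le1$,
\begin{equation}\label{eq:main}
\limsup_{n\to\infty}\ \sup_{\tau\in\R}M_n(\tau,\delta)\le C_{I,I'}\,\limsup_{n\to\infty}\ \delta\int_0^{1/\delta}|c_{a_n^\circ}(t)|\,dt .
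\end{equation}
Under {\normalfont\textbf{(MIX)}} the right-hand side is $O(\delta)$. Whenever it tends to $0$ with $\delta$, the following hold.
\begin{enumerate}
\item[(1)] We have
\[
\lim_{n\to\infty}\frac1{\cN(H_{V_n},I_n)}\sum_{j:\ \lambda_j\in I_n}\Big|\langle a_n\psi_j,\psi_j\rangle-\frac1{\Vol(X_n)}\int_{X_n}a_n\,dx\Big|^2=0 .
\]
\item[(2)] For each $\eps>0$ there is $\delta>0$ such that
\[
\limsup_{n\to\infty}\frac1{\cN(H_{V_n},I_n)}\sum_{\substack{j\ne k:\ \lambda_j,\lambda_k\in I_n\\ |\rho_j-\rho_k|<\delta}}|\langle a_n\psi_j,\psi_k\rangle|^2<\eps .
\]
\item[(3)] For each $\eps>0$ there is $\delta>0$ such that, for every $\tau\in\R$,
\[
\limsup_{n\to\infty}\frac1{\cN(H_{V_n},I_n)}\sum_{\substack{j\ne k:\ \lambda_j,\lambda_k\in I_n\\ |\rho_j-\rho_k-\tau|<\delta}}|\langle a_n\psi_j,\psi_k\rangle|^2<\eps .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{HLMSU} is the assertion (1)--(3) under \textbf{(MIX)} and two further hypotheses: $C_{\min}\le V_n\le C_{\max}$ for all $n$, and $|I|>C_{\max}-\min(0,C_{\min})$. Neither is needed here. The bound $O(\delta)$ also improves on the bounds $O(\delta^{\kappa-1})$ for $\kappa<2$ and $O(\delta\log(1/\delta))$ for $\kappa\ge2$ that come out of the proof there.
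\end{remark}

\subsection{A probabilistic version}

The constant in \eqref{eq:main} does not depend on $r_0$. For this reason the analogue for random surfaces, \cite[Theorem 1.2]{HLMSU}, follows from Theorem~\ref{thm:main} with no further estimates. Let $\mathbb P_g$ be the Weil--Petersson probability measure on the moduli space of genus $g$. For a single surface, define $M(\tau,\delta)$ as in \eqref{eq:M}, with $M=\infty$ if the window contains no eigenvalue.

\begin{theorem}\label{thm:prob}
Fix $I\subset I'$ as above, $A>0$, and a sequence $\eta_g\to0$. There is $C=C(I,I',A)$ such that for each $0<\delta\le1$ the following holds with $\mathbb P_g$-probability tending to $1$ as $g\to\infty$. For every real $V$ with $\norm V_2^2\le\eta_g\Vol(X)$, every $a$ with $\norm a_\infty\le A$, every orthonormal eigenbasis of $-\Delta_X+V$ and every window between $I$ and $I'$, we have $\sup_\tau M(\tau,\delta)\le C\delta$.
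\end{theorem}

\subsection{Comparison with earlier methods}

The proof in \cite{HLMSU} averages the observable in time between two wave propagators and expands each of them by Duhamel's formula. The resulting terms are estimated using lattice point counting, bounds from \cite{Hippi} for convolutions of singular wave kernels and for oscillatory time integrals, and the large-volume Weyl law. We use none of these.

Instead we cover the strip $|\rho_j-\rho_k-\tau|<\delta$ by $O(1/\delta)$ squares of side $\delta$, and bound the contribution of each square by a norm $\norm{f_1(H_V)\,a\,f_2(H_V)}_{\HS}^2$, where $f_1,f_2$ are bumps of width $\delta$. Replacing $H_V$ by $-\Delta$ changes the relevant norm by $O(\norm V_2)$. For the Laplacian, the squared norm is the integral of the correlation $c_a(r)$ against two radial kernels and the area element $\sinh r\,dr$. Each kernel is $O(\delta/\sqrt{\sinh r})$, so the area element cancels. Each square therefore contributes $O(\delta^2\Vol(X)\int_0^{1/\delta}|c_a|)$, up to terms that are $o(\Vol(X))$.

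Several ideas here come from earlier work. The reduction to pairs of narrow windows and to a trace is that of Bordenave, Letrouit and Sabri \cite[Section 2]{BLS}. They work on graphs, with resolvents and polynomial approximation, allow correlations that decay without a rate, and suggest that their approach may adapt to manifolds. The use of the Selberg transform together with a separation of the thin part is from \cite{LMS}. Expanding a Hilbert--Schmidt norm so that correlations of the geodesic flow appear is from \cite{Hippi}, and treating the potential as an error of size $\norm V_2$ is from \cite{HLMSU}. Lemma~\ref{lem:pot} is a weighted form of the classical Lipschitz estimate in Hilbert--Schmidt norm \cite{BS,Kit}, and Lemma~\ref{lem:count} is a standard quasimode argument. What we add is the observation that, with band-limited windows, the elementary Lemma~\ref{lem:decay} and these two lemmas suffice for the whole theorem.

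\subsection{Outline of the paper}

Section~\ref{sec:pre} recalls the Selberg transform and proves two pointwise bounds. Section~\ref{sec:spec} compares $H_V$ with the Laplacian and counts its eigenvalues. Section~\ref{sec:HS} estimates the contribution of one square. Theorems~\ref{thm:main} and~\ref{thm:prob} are proved in Sections~\ref{sec:proof} and~\ref{sec:prob}.

\section{Geometric preliminaries}\label{sec:pre}

\subsection{Hyperbolic surfaces}

Let $X=\Gamma\backslash\bH$ be a compact connected hyperbolic surface with fundamental domain $D$. Functions on $X$ are identified with $\Gamma$-invariant functions on $\bH$. We have $\InjRad_X(x)=\frac12\min_{\gamma\ne\mathrm{id}}d(x,\gamma x)$, and we assume that this is at least $r_0$ everywhere. Write $X(\le R)$ for the set where $\InjRad_X\le R$, and $X(>R)$ for its complement. Geodesic polar coordinates centred at $x$ give
\begin{equation}\label{eq:polar}
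\int_D\int_\bH w(d(x,y))\,a(y)\overline{a(x)}\,dy\,dx=2\pi\Vol(X)\int_0^\infty w(r)\,c_a(r)\sinh r\,dr
\end{equation}
for bounded $a$ and bounded, compactly supported $w$.

Let $H_0=-\Delta_X$, and let $e_l$ be a real orthonormal eigenbasis of $H_0$, with eigenvalues $\mu_l\ge0$. The next lemma is the only point at which \textbf{(UND)} enters.

\begin{lemma}\label{lem:local}
There is $B$, depending only on $r_0$, such that $\sum_l(1+\mu_l)^{-2}e_l(x)^2\le B$ for all $x\in X$.
\end{lemma}

\begin{proof}
The disc of radius $r_0$ about $x$ is isometric to a fixed disc in $\bH$. On that disc, the interior elliptic estimate and the two-dimensional embedding $H^2\subset C^0$ give, for smooth $u$,
\[
|u(x)|\le C(r_0)\big(\norm u_2+\norm{H_0u}_2\big)\le 2C(r_0)\norm{(1+H_0)u}_2 .
\]
Take $u=\sum_{l\le L}(1+\mu_l)^{-2}e_l(x)e_l$. Then $u(x)$ and $\norm{(1+H_0)u}_2^2$ both equal the $L$-th partial sum of the series, which is therefore at most $4C(r_0)^2$.
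\end{proof}

\subsection{The Selberg transform}

We call $f\colon\R\to\R$ \emph{band-limited with range $T$} if
\begin{equation}\label{eq:band}
f(\tfrac14+\rho^2)=\int_\R q(u)\cos(\rho u)\,du,\qquad \rho\in\R\cup i\R,
\end{equation}
for a real, even, smooth function $q$ supported in $[-T,T]$. Such an $f$ is smooth on $\R$ and decreases rapidly at $+\infty$. Its square corresponds to $q*q$, so it is band-limited with range $2T$. We use Selberg's pre-trace formula \cite{Sel} in the following form; see \cite[Section 1.8 and Chapter 7]{Iwa} or \cite[Chapter 9]{Bus}.

\begin{theorem}[Selberg]\label{thm:selberg}
Let $f$ and $q$ be as in \eqref{eq:band}. The function
\[
w(r)=-\frac1{\sqrt2\,\pi}\int_r^\infty\frac{q'(u)\,du}{\sqrt{\cosh u-\cosh r}},\qquad r\ge0,
\]
is continuous and vanishes for $r\ge T$, and
\[
\sum_lf(\mu_l)e_l(x)e_l(y)=\sum_{\gamma\in\Gamma}w(d(x,\gamma y)),
\]
the series on the left converging absolutely and uniformly.
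\end{theorem}

\begin{lemma}\label{lem:decay}
There is an absolute constant $C$ such that $|w(r)|\le C\norm{q'}_\infty/\sqrt{\sinh r}$ for all $r>0$.
\end{lemma}

\begin{proof}
The addition formula gives $\cosh(r+v)-\cosh r\ge\sinh r\sinh v$ for $v\ge0$, and $\int_0^\infty(\sinh v)^{-1/2}\,dv$ is finite.
\end{proof}

\section{Spectral theory of Schr\"odinger operators}\label{sec:spec}

\subsection{Comparison with the Laplacian}

Let $V\in L^2(X)$ be real. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:VR}
\norm{V(1+H_0)^{-1}}_{\HS}^2=\sum_l\frac{\norm{Ve_l}_2^2}{(1+\mu_l)^2}\le B\norm V_2^2 .
\end{equation}
In particular $V$ is $H_0$-compact. Hence $H_V=H_0+V$ is self-adjoint on $H^2(X)$, is bounded below and has compact resolvent. Let $(\psi_j,\lambda_j)$ be an orthonormal eigenbasis with its eigenvalues, and let $\Pi=\mathbf 1_{I'}(H_V)$.

\begin{lemma}\label{lem:pot}
If $f$ is band-limited, then $\norm{(f(H_V)-f(H_0))\Pi}_{\HS}\le C\norm V_2$, where $C$ depends only on $f$, $I'$ and $r_0$.
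\end{lemma}

\begin{proof}
There is $L=L(f,I')$ such that
\[
|f(\lambda)-f(\mu)|\le L\,\frac{|\lambda-\mu|}{1+\mu}\qquad(\lambda\in I',\ \mu\ge0).
\]
For $\mu\le1+2\max I'$ this holds because $f$ is smooth. For larger $\mu$ it holds because $f$ is bounded on $[0,\infty)$ and $|\lambda-\mu|\ge(1+\mu)/2$. Since $(\lambda_j-\mu_l)\langle\psi_j,e_l\rangle=\langle\psi_j,Ve_l\rangle$, we obtain
\begin{align*}
\norm{(f(H_V)-f(H_0))\Pi}_{\HS}^2
&=\sum_{j:\,\lambda_j\in I'}\sum_l|f(\lambda_j)-f(\mu_l)|^2\,|\langle\psi_j,e_l\rangle|^2\\
&\le L^2\sum_l\sum_j\frac{|\langle\psi_j,Ve_l\rangle|^2}{(1+\mu_l)^2}\le L^2B\norm V_2^2,
\end{align*}
by Parseval's identity and \eqref{eq:VR}.
\end{proof}

\subsection{A lower bound for the counting function}

\begin{lemma}\label{lem:count}
Under {\normalfont\textbf{(BSC)}} and {\normalfont\textbf{(POT$_2$)}}, we have $\liminf_n\cN(H_{V_n},I)/\Vol(X_n)\ge c_I$, where $c_I>0$ depends only on $I$.
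\end{lemma}

\begin{proof}
Write $I=[\lambda-2\eta,\lambda+2\eta]$. The spectrum of $-\Delta_\bH$ is $[\frac14,\infty)$ and $C_c^\infty(\bH)$ is a core. So there is $u\in C_c^\infty(\bH)$ with $\norm u_2=1$ and $\norm{(-\Delta_\bH-\lambda)u}_2\le\eta$. Let $u$ be supported in an open disc of radius $R$, and let $1/c_I$ be the area of a disc of radius $2R$ in $\bH$.

Choose a maximal set of points $x_1,\dots,x_m\in X_n(>R)$ at mutual distances at least $2R$. The discs $B(x_i,2R)$ cover $X_n(>R)$, so $m\ge(c_I-o(1))\Vol(X_n)$ by \textbf{(BSC)}. The discs $B(x_i,R)$ are embedded and disjoint, and we place a copy $u_i$ of $u$ in each. Since
\[
\sum_i\norm{V_nu_i}_2^2\le\norm u_\infty^2\norm{V_n}_2^2=o(\Vol(X_n)),
\]
all but $o(\Vol(X_n))$ of the $u_i$ satisfy $\norm{V_nu_i}_2\le\eta$. Let $E$ be the span of those that do. The supports being disjoint, $\norm{(H_{V_n}-\lambda)v}_2\le2\eta\norm v_2$ for all $v\in E$. Hence no non-zero $v\in E$ is orthogonal to all eigenfunctions with eigenvalue in $I$, and $\cN(H_{V_n},I)\ge\dim E\ge(c_I-o(1))\Vol(X_n)$.
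\end{proof}

\section{Bounds on Hilbert--Schmidt norms}\label{sec:HS}

\subsection{Window functions}

Fix a real even $\theta\in C_c^\infty((-\frac12,\frac12))$ whose Fourier transform $\chi(\rho)=\int\theta(u)\cos(\rho u)\,du$ satisfies $\chi\ge0$ on $\R$ and $\chi\ge1$ on $[-1,1]$. One may take a large multiple of $\theta_0*\theta_0$, with $\theta_0\ge0$ an even bump supported in $(-\frac14,\frac14)$.

Let $0<\delta\le1$ and $s\ge0$. Taking $q(u)=2\delta\,\theta(\delta u)\cos(su)$ in \eqref{eq:band} gives the band-limited function
\[
f_s(\tfrac14+\rho^2)=\chi\Big(\frac{\rho-s}\delta\Big)+\chi\Big(\frac{\rho+s}\delta\Big),
\]
which is at least $1$ for $\rho\in[s,s+\delta)$. Its square $f_s^2$ is band-limited with range $1/\delta$. Let $q_s$ and $w_s$ be the functions attached to $f_s^2$ by \eqref{eq:band} and Theorem~\ref{thm:selberg}. By Fourier inversion,
\[
\norm{q_s'}_\infty\le\frac1{2\pi}\int_\R|\rho|\,f_s(\tfrac14+\rho^2)^2\,d\rho\le\frac{2\delta}\pi\int_\R|s+\delta v|\,\chi(v)^2\,dv .
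\]
Lemma~\ref{lem:decay} now gives, with an absolute constant $C$,
\begin{equation}\label{eq:ws}
|w_s(r)|\le\frac{C(1+s)\,\delta}{\sqrt{\sinh r}}\quad(r>0),\qquad w_s(r)=0\quad(r\ge1/\delta).
\end{equation}
In the rest of this section, $C'$ denotes a constant that may depend on $s,s',\delta,I'$ and $r_0$, but not otherwise on $X$, and not on $V$ or $a$.

\subsection{The free term}

\begin{lemma}\label{lem:free}
There is an absolute constant $C$ such that, for $a\in L^\infty(X)$ and $s,s'\ge0$,
\begin{multline*}
\norm{f_s(H_0)\,a\,f_{s'}(H_0)}_{\HS}^2\le C(1+s)(1+s')\,\delta^2\Vol(X)\int_0^{1/\delta}|c_a(r)|\,dr\\
+C'\norm a_\infty^2\Vol(X(\le1/\delta)).
\end{multline*}
\end{lemma}

\begin{proof}
Let $K_s(x,y)=\sum_lf_s(\mu_l)^2e_l(x)e_l(y)=\sum_\gamma w_s(d(x,\gamma y))$. Expanding in the basis $e_l$, and then unfolding the sum over $\Gamma$ in $K_{s'}$, we find
\begin{align}
\norm{f_s(H_0)\,a\,f_{s'}(H_0)}_{\HS}^2
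&=\sum_{l,m}f_s(\mu_l)^2f_{s'}(\mu_m)^2\Big|\int_Xa\,e_le_m\Big|^2\notag\\
&=\int_D\int_DK_s(x,y)K_{s'}(x,y)\,a(y)\overline{a(x)}\,dy\,dx\notag\\
&=\int_D\int_\bH K_s(x,y)\,w_{s'}(d(x,y))\,a(y)\overline{a(x)}\,dy\,dx.\label{eq:unfold}
\end{align}
Only pairs with $d(x,y)\le1/\delta$ contribute to \eqref{eq:unfold}. For such a pair, $d(x,\gamma y)\le1/\delta$ implies $d(x,\gamma x)\le2/\delta$, which forces $\gamma=\mathrm{id}$ if $x\in X(>1/\delta)$. So $K_s(x,y)=w_s(d(x,y))$ for these $x$. For all $x$ and $y$, Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality give
\[
|K_s(x,y)|\le B\sup_{\mu\ge0}\,(1+\mu)^2f_s(\mu)^2\le C'.
\]
The functions $w_s$ and $w_{s'}$ are bounded and compactly supported, and do not depend on $X$. We may therefore replace $K_s(x,y)$ by $w_s(d(x,y))$ in \eqref{eq:unfold}, with an error of at most $C'\norm a_\infty^2\Vol(X(\le1/\delta))$. By \eqref{eq:polar}, the resulting integral equals
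\[
2\pi\Vol(X)\int_0^{1/\delta}w_s(r)\,w_{s'}(r)\,c_a(r)\sinh r\,dr,
\]
and the lemma follows from \eqref{eq:ws}.
\end{proof}

\subsection{Adding the potential}

Let $\Pi_s$ be the projection onto the span of the $\psi_j$ with $\lambda_j\in I'$ and $\rho_j\in[s,s+\delta)$.

\begin{lemma}\label{lem:square}
For $a\in L^\infty(X)$ and $s,s'\ge0$,
\[
\norm{\Pi_s\,a\,\Pi_{s'}}_{\HS}\le\norm{f_s(H_0)\,a\,f_{s'}(H_0)}_{\HS}+C'\norm a_\infty\norm V_2 .
\]
\end{lemma}

\begin{proof}
Since $f_s(\lambda_j)\ge1$ when $\rho_j\in[s,s+\delta)$, comparing matrix entries in the basis $\psi_j$ shows that
\[
\norm{\Pi_s\,a\,\Pi_{s'}}_{\HS}\le\norm{\Pi f_s(H_V)\,a\,f_{s'}(H_V)\Pi}_{\HS}.
\]
The operator on the right differs from $\Pi f_s(H_0)\,a\,f_{s'}(H_0)\Pi$ by
\[
\big[\Pi(f_s(H_V)-f_s(H_0))\big]\,a\,f_{s'}(H_V)\Pi+\Pi f_s(H_0)\,a\,\big[(f_{s'}(H_V)-f_{s'}(H_0))\Pi\big].
\]
Each bracket has Hilbert--Schmidt norm at most $C'\norm V_2$, by Lemma~\ref{lem:pot} and its adjoint. The remaining factor in each term has operator norm at most $C'\norm a_\infty$, because $f_s$ and $f_{s'}$ are bounded on $[0,\infty)$.
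\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\delta\le1$, and put $\rho_*=\sqrt{\max I'-1/4}$ and $G=\delta\Z\cap[0,\rho_*]$. Then $\#G\le(1+\rho_*)/\delta$. If a pair $(j,k)$ occurs in \eqref{eq:M}, then $\rho_k\in[s,s+\delta)$ and $\rho_j\in[s',s'+\delta)$ for some $s,s'\in G$ with $|s'-s-\tau|<2\delta$. Given $\tau$ and $s$, at most four values of $s'$ qualify. Hence
\[
\sup_{\tau\in\R}M_n(\tau,\delta)\le\frac{4(1+\rho_*)}{\delta\,\cN(H_{V_n},I)}\,\max_{s,s'\in G}\norm{\Pi_s\,a_n^\circ\,\Pi_{s'}}_{\HS}^2 .
\]
Apply Lemmas~\ref{lem:square} and~\ref{lem:free} to $a_n^\circ$. The set $G$ is finite and independent of $n$, so by \textbf{(UND)} the constants $C'$ can be chosen independently of $n$, $s$ and $s'$. By \textbf{(POT$_2$)} and \textbf{(BSC)}, the error terms vanish in the limit after division by the volume, and we get
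\[
\limsup_{n\to\infty}\ \max_{s,s'\in G}\frac{\norm{\Pi_s\,a_n^\circ\,\Pi_{s'}}_{\HS}^2}{\Vol(X_n)}\le C(1+\rho_*)^2\,\delta^2\,\limsup_{n\to\infty}\int_0^{1/\delta}|c_{a_n^\circ}(t)|\,dt .
\]
Together with Lemma~\ref{lem:count}, this proves \eqref{eq:main} with $C_{I,I'}=4C(1+\rho_*)^3/c_I$.

Under \textbf{(MIX)}, the integral $\int_0^\infty|c_{a_n^\circ}(t)|\,dt$ is bounded uniformly in $n$, so the right-hand side of \eqref{eq:main} is $O(\delta)$.

Finally, suppose that the right-hand side of \eqref{eq:main} tends to $0$ with $\delta$. The average in (1) consists of the terms $j=k$ of $M_n(0,\delta)$, for any $\delta>0$, so it tends to $0$. For $j\ne k$ we have $\langle a_n\psi_j,\psi_k\rangle=\langle a_n^\circ\psi_j,\psi_k\rangle$. Thus the averages in (2) and (3) are at most $M_n(0,\delta)$ and $M_n(\tau,\delta)$, and it suffices to take $\delta$ small.
\end{proof}

\section{Proof of the probabilistic version}\label{sec:prob}

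We use the following known facts, in which $\mu_1(X)$ is the first positive eigenvalue of $-\Delta_X$.
\begin{enumerate}
\item[(a)] $\lim_{r\to0}\limsup_{g\to\infty}\mathbb P_g(\inf_x\InjRad_X(x)<r)=0$ \cite[Section 4]{Mir}.
\item[(b)] There is $c_0>0$ such that $\mathbb P_g(\mu_1(X)\ge c_0)\to1$ \cite[Section 4]{Mir}.
\item[(c)] With probability tending to $1$, the points with $\InjRad_X(x)<\frac16\log g$ make up a proportion $O(g^{-1/4})$ of $X$ \cite{Monk}.
\item[(d)] If $\mu_1(X)\ge c_0$, then $|c_{a^\circ}(t)|\le Ce^{-\beta t}\norm a_\infty^2$ for all $t\ge0$, where $C,\beta>0$ depend only on $c_0$ \cite{Rat,Mat}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
By (d), for surfaces with $\mu_1\ge c_0$ and observables bounded by $A$, the right-hand side of \eqref{eq:main} is at most $C_0\delta$, with $C_0=C_0(I,I',A)$. Take $C=C_0+1$ and fix $\delta$. Suppose that, for some $p>0$ and infinitely many $g$, the surfaces violating the conclusion have outer probability at least $p$. By (a), there is $r_0>0$ with $\limsup_g\mathbb P_g(\inf_x\InjRad_X(x)<r_0)<p$. For infinitely many $g$ we can then choose a violating surface which has injectivity radius at least $r_0$ and satisfies the bounds in (b) and (c). These surfaces, with the potentials that witness the violation, satisfy \textbf{(BSC)}, \textbf{(UND)} and \textbf{(POT$_2$)}. Along this sequence $\sup_\tau M(\tau,\delta)>(C_0+1)\delta$, contradicting \eqref{eq:main}.
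\end{proof}

\end{document}
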